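\documentclass[11pt,oneside]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\LL}{\mathbb L}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\TT}{\mathbb T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
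\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}
\newcommand{\Yhat}{\widehat Y}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Gr}{Gr}

\title{Global smoothing of singular Fano fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Tenie, a Fano variety with isolated Du Bois lci singularities deforms to one with $1$-rational singularities. From dimension four on, this says nothing about ordinary double points. We show that a general deformation of such a Fano fourfold smooths a singular point $x$ of any type, unless every anticanonical pencil has a member which is singular along a singular curve of anticanonical degree one through $x$. No hypothesis on the anticanonical base locus is needed. In particular, the fourfold is smoothable if its curves of degree one through the singular points are smooth, or if two anticanonical divisors meet in a smooth surface.
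\end{abstract}

\maketitle

\section{Introduction}

Fano threefolds with isolated Du Bois local complete intersection (lci) singularities are smoothable \cite{Nam,FL,Ten}. In higher dimensions the same Hodge-theoretic method removes every singularity that is not $1$-rational, possibly splitting it into $1$-rational ones \cite{Ten}. The method then stops. It lifts a certain quotient of the local deformation space, and this quotient is zero exactly at the $1$-rational points. Some such points really persist, since Tenie gives a nonsmoothable Fano variety of dimension $19$.

Singular $1$-rational points first appear in dimension four, where they include the ordinary double points and all $A_k$ singularities. This paper shows how to smooth them in that dimension.

\begin{definition}\label{def: special}
(i) A \emph{singular Fano fourfold} is a complex projective fourfold $Y$ with isolated Du Bois lci singularities and $-K_Y$ ample. The \emph{degree} of a curve $C\subset Y$ is $-K_Y\cdot C$. Curves are reduced and irreducible.

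(ii) A singular point $x\in Y$ is \emph{special} if every pencil in $|-K_Y|$ has a member $D$ such that $\Sing(D)$ contains a singular curve of degree one passing through $x$.
\end{definition}

Anticanonical pencils always exist (see Section \ref{sec: choice}).

\subsection{Statement of main results}

\begin{theorem}\label{thm: main}
Let $Y$ be a singular Fano fourfold.
\begin{enumerate}
\item $Y$ can be deformed to a Fano fourfold all of whose singular points are special $1$-rational hypersurface singularities.
\item A general small deformation of $Y$ smooths every singular point that is not special. In particular, if $Y$ has no special points, then $Y$ is smoothable.
\end{enumerate}
\end{theorem}

The statement one would like is that every singular Fano fourfold is smoothable. We do not prove this, and we know no counterexample. Remark \ref{rem: left} describes the two configurations that our proof leaves open.

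\subsection{Related work}
The closest earlier result is the following. It is also the first step of our proof.

\begin{theorem}[{\cite[Theorems 1.5 and 1.7]{Ten}}]\label{thm: Tenie}
Let $Y$ be a Fano variety of dimension at least $3$ with isolated Du Bois lci singularities. Then $\TT^2_Y=0$, and a general small deformation of $Y$ has only $1$-rational singularities.
\end{theorem}

Tenie also proves smoothability when all singular points satisfy a local condition $(\star_2)$, which fails at every $1$-rational point. Her work extends that of Namikawa \cite{Nam} and Friedman--Laza \cite{FL}. Imagi \cite{Ima} has since extended the deformation statement to isolated Gorenstein log canonical singularities. For lci singularities his conclusion is again $1$-rationality.

Several ideas below come from elsewhere. The use of a simultaneous resolution over a general point of a deformation space goes back to Namikawa--Steenbrink \cite{NS}. Sano \cite{San} deforms a Fano threefold together with an anticanonical divisor. The link between periods of vanishing cycles and smoothings of nodes is familiar from Friedman's criterion \cite{Fri,RT}. Our way of passing from a curve to a point on it imitates work on Fujita's conjecture \cite{EL}.

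\subsection{Consequences of our results and relations to prior work}
In dimension four, Theorem \ref{thm: main}(1) strengthens the conclusion of Theorem \ref{thm: Tenie} under the same hypotheses. Part (2) gives smoothing criteria with no further condition on the analytic type of the singularities.

\begin{corollary}\label{cor: main}
A singular Fano fourfold $Y$ is smoothable in each of the following cases.
\begin{enumerate}
\item Every curve of degree one that meets $\Sing(Y)$ is smooth. This holds, for instance, if $-2K_Y$ is very ample.
\item Some anticanonical pencil consists of divisors with isolated singularities. This holds, for instance, if the scheme-theoretic intersection of two anticanonical divisors is a smooth surface.
\end{enumerate}
\end{corollary}

\begin{proof}
In both cases there are no special points. If $-2K_Y$ is very ample, a curve of degree one is an irreducible conic. If the base scheme of a pencil is a smooth surface, then each member is smooth along this ample Cartier divisor, and so has finitely many singular points.
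\end{proof}

The system $|-K_Y|$ is only known to contain a pencil, and its base locus can be a surface even when $Y$ is smooth \cite{HS}. So we must work with an anticanonical divisor $D$ through the singular point $x$ which may be very singular. We filter the first-order deformations of $(Y,D)$ by means of the $\QQ$-divisors $cD$, and find the value of $c$ at which the smoothing direction at $x$ disappears. If this jump is concentrated at $x$, a vanishing theorem lifts the smoothing direction. To control jumps along curves, we use that the equisingular deformations of a general such pair have codimension at most one. Two borderline cases are settled by computing a period.

\section{Preliminaries}

We write $\eps$ for a sufficiently small positive rational number. Two-term complexes sit in degrees $0$ and $1$.

\subsection{Vanishing theorems and Hodge theory}

\begin{theorem}[\cite{AMPW}]\label{thm: AN}
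Let $X$ be smooth and projective, $B=\sum B_i$ a simple normal crossing (snc) divisor, and $L$ a line bundle. If $L-\sum b_iB_i$ is ample for some $b_i\in[0,1]$, then
$$H^q(X,\Omega^p_X(\log B)(-B)\otimes L)=0\quad\text{for }p+q>\dim X.$$
\end{theorem}

This is the Serre dual of the usual statement. The value $b_i=1$ is allowed because ampleness is open. If $L-\sum b_iB_i$ is only ample over a projective base, twisting by a large ample line bundle from the base gives the vanishing of the corresponding higher direct images.

\begin{theorem}[Musta\c t\u a--Popa]\label{thm: MP}
Let $X$ be smooth and $D$ a reduced divisor with $(X,D)$ log canonical. Let $\pi:X'\to X$ be a log resolution which is an isomorphism outside $D$, and $B=(\pi^*D)_{\rm red}$. For $0\le c<1$,
$$\mathbf R\pi_*\,T_{X'}(-\log B)\bigl(K_{X'/X}-\lfloor c\pi^*D\rfloor\bigr)\simeq\bigl[T_X\to I_1((c+\eps)D)\cdot\cO_D(D)\bigr],$$
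where $I_1$ is the first Hodge ideal. Hence $R^1\pi_*$ of this sheaf is a subsheaf of $T^1_D=\coker(T_X\to\cO_D(D))$. If $D$ is locally the product of a smooth variety and a surface node, this subsheaf is $T^1_D$ for $c<1/2$ and is zero for $c\ge 1/2$.
\end{theorem}

Indeed, up to a twist and a shift, both sides are the same graded piece of the de Rham complex of the filtered $\mathcal D$-module attached to $(c+\eps)D$, whose ideal $I_0$ is trivial. See \cite[Theorem 8.1]{MP} and \cite[Theorem 3.6]{Che}. The last assertion follows from \cite[Theorem B(2)]{MP}, as a surface node has minimal exponent $3/2$ and one-dimensional $T^1$.

We also use mixed Hodge theory with unitary coefficients \cite{Tim}. Let $X$ be smooth and complete, $B$ an snc divisor, and $\LL$ a rank one local system of finite order on $X\setminus B$. Let $\cL$ be its Deligne extension with residues in $[0,1)$. Then
$$\Gr^p_FH^k(X\setminus B,\LL)=H^{k-p}(X,\Omega^p_X(\log B)\otimes\cL).$$
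Residue maps along components with trivial monodromy are morphisms of mixed Hodge structures up to Tate twist, so they are strict for $F$.

\subsection{Anticanonical divisors}

\begin{theorem}[Kawamata, Floris]\label{thm: Kaw}
Let $Y$ be a Fano fourfold with canonical Gorenstein singularities, and $A=-K_Y$.
\begin{enumerate}
\item $h^0(A)\ge2$.
\item A general $D_0\in|A|$ has canonical singularities, and $(D_0,S)$ is log canonical for a general $S\in|A|_{D_0}|$.
\item Let $D\in|A|$ and $0<t\le1$, with $(Y,tD)$ log canonical. Then no minimal log canonical center of dimension at most $2$ lies in the base locus of $|A|$.
\end{enumerate}
\end{theorem}

Part (1) is \cite[Proposition 3.2]{Flo} and part (2) is \cite[Theorem 5.2, Proposition 4.2]{Kaw}. Part (3) is the basic step in the proof of (2). The restriction of $A$ to the center has a nonzero section by subadjunction and \cite[Theorem 3.1]{Kaw}, and this section extends by Nadel vanishing.

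\subsection{Local deformations}\label{sec: local}
Let $Y$ be a fourfold with isolated lci singularities and smooth locus $V$. By Schlessinger's theorem, $\TT^1_Y=H^1(V,T_V)$, and $T^1_{Y,x}=H^1(U,T_U)$ for a small punctured Stein neighborhood $U$ of $x$ \cite[Lemma 4.1]{FL}. These groups do not change if we remove a further closed subset of codimension at least $3$.

If $Y$ is $1$-rational, dualizing the definition gives
\begin{equation}\label{eq: 1rat}
\underline\Omega^3_Y\otimes\omega_Y^{-1}\simeq\mathbf R\mathcal Hom(\Omega^1_Y,\cO_Y).
\end{equation}
The cohomology sheaves of this complex are $T^0_Y$ and $T^1_Y$. Moreover, $Y$ is canonical and has only hypersurface singularities. Indeed, a $1$-rational singular point of embedding dimension $4+r$ has minimal exponent greater than $r+1$ and at most $(4+r)/2$ \cite[Theorem 1.1 and (2.9)]{CDM}, so $r=1$.

If $(Y,x)=\{f=0\}\subset\CC^5$, we write
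$$\varphi:T^1_{Y,x}\longrightarrow T^1_{Y,x}/m_xT^1_{Y,x}=\CC$$
for the map sending the first-order deformation $f+\epsilon a$ to $a(x)$.

\section{Deforming an anticanonical pair}

\subsection{The choice of the pair}\label{sec: choice}
Let $Y_0$ be a singular Fano fourfold. It is log canonical, so $H^i(Y_0,-kK_{Y_0})=0$ for $i>0$ and $k\ge0$ \cite{Fuj}. Embed $Y_0$ in $\PP^N$ by a multiple of $-K_{Y_0}$. The Euler sequence gives $H^1(T_{\PP^N}|_{Y_0})=0$, and $\TT^2_{Y_0}=0$ by Theorem \ref{thm: Tenie}. A neighborhood $T$ of $[Y_0]$ in the Hilbert scheme is therefore a smooth variety. It carries a family $\cY\to T$ of Fano fourfolds with isolated Du Bois lci singularities, whose Kodaira--Spencer map is everywhere surjective. The general fiber is $1$-rational. The number $h^0(-K_{Y_t})$ is constant, so it is at least $2$ by Theorem \ref{thm: Kaw}.

Let $\Sigma$ be an irreducible component of the relative singular locus of $\cY\to T$ which dominates $T$. Let $\cP\to\Sigma$ be the vector bundle with fiber $H^0(-K_{Y_t})$ over $(t,x)$. We define a closed irreducible subcone $\cS\subset\cP$ of codimension at most one which dominates $\Sigma$.
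\begin{itemize}
\item Suppose that $x$ is not a base point of $|-K_{Y_t}|$ for general $(t,x)$. Then $\cS$ is the dominating component of $\{s(x)=0\}$.
\item Otherwise, $\cS$ is the closure of a dominating component of the locus where $\{s=0\}$ does not have a node at $x$. Over a general point of $\Sigma$ this locus is cut out by one quadratic equation in $s$, namely the determinant of the Hessian of $f$ bordered by $ds$.
\end{itemize}

Theorem \ref{thm: main} will follow from the next statement.

\begin{proposition}\label{prop: key}
Let $(t,x,s)$ be a very general point of $\cS$. Then the divisor $\{s=0\}\subset Y_t$ is singular along a singular curve of degree one through $x$.
\end{proposition}

Here very general means generic over a countable algebraically closed field of definition.

\medskip
\noindent\textbf{Notation.} Until the proposition is proved, we fix such a point and write $Y=Y_t$, $A=-K_Y$ and $D=\{s=0\}$. The map $\Sigma\to T$ is \'etale at $(t,x)$, so the singular point persists along a section of the family. Hence
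\begin{equation}\label{eq: zero}
\varphi\text{ vanishes on the image of }\TT^1_Y\to T^1_{Y,x}.
\end{equation}

\begin{lemma}\label{lem: lc}
The pair $(Y,D)$ is log canonical outside a finite set.
\end{lemma}

\begin{proof}
Let $D_0=\{s_0=0\}$ be general in $|A|$. A cone of codimension at most one in $H^0(A)$ projects dominantly to $H^0(A)/\CC s_0=H^0(A|_{D_0})$. So $D|_{D_0}$ is general in its linear system. By Theorem \ref{thm: Kaw}(2) and inversion of adjunction, $(Y,D)$ is log canonical near the ample divisor $D_0$.
\end{proof}

Given rational weights $w_i\ge1$ on coordinates of $\CC^5$, let $w(g)$ be the weighted order of a function $g$, and put $\beta(w)=\sum w_i-2w(f)$. The letter $q$ denotes a sum of squares.

\begin{lemma}\label{lem: types}
Trivialize $A$ near $x$ and lift $s$ to $(\CC^5,0)$. In suitable coordinates one of the following holds.
\begin{enumerate}
\item[(I)] There are weights with $w(s)\ge2$ and $\beta(w)\le1$.
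\item[(II)] $D$ has an isolated singularity at $x$, and there are weights with $w(s)\ge2$ and $\beta(w)\le3/2$.
\item[(III)] $f=q(y_1,y_2,y_3)-x_1\tau$ and $s=x_1$.
\item[(IV)] $f=q(y_1,\dots,y_4)-p(z)$ and $s=z$, and $x$ is not a base point of $|A|$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $D$ has a node at $x$, the Morse lemma with parameters and the choice of $\cS$ give (IV). If $s\in m_x^2$, the weights $(1,1,1,1,1)$ give (I).

Otherwise $s=x_1$ is a coordinate and the quadratic part of $f|_{x_1=0}$ has rank at most $3$. If the rank is at most $2$, we may assume that this quadratic part involves only $x_4,x_5$. The weights $(2,1,1,\frac32,\frac32)$ then have $w(f)\ge3$ and give (I).

If the rank is $3$, write $f=p(x_1,u)+q(y_1,y_2,y_3)$ with $p(0,u)\in(u^3)$. If $p(0,u)\ne0$, the weights $(2,1,\frac32,\frac32,\frac32)$ give (II). If $p=x_1\lambda$ with $\lambda\in(x_1,u^2)$, the weights $(2,1,2,2,2)$ give (I). In the remaining case $p=x_1\lambda$ with $\partial_u\lambda(0)\ne0$, and $\tau=-\lambda$ gives (III).
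\end{proof}

Let $W\subset Y$ be the open set where $Y$ is smooth and $D$ has at worst normal crossing double points. By Lemma \ref{lem: lc}, $\dim(Y\setminus W)\le1$. Choose a projective log resolution $\pi:\Yhat\to Y$ of $(Y,D)$ with the following properties.
\begin{itemize}
\item Over $W$ it is the blow-up of the double locus of $D$. The strict transform $\widehat D$ is smooth.
\item In cases (II) and (IV) it is an isomorphism over a punctured neighborhood of $x$. In case (III) it is, over such a neighborhood, the blow-up of the $\tau$-axis.
\item It principalizes $m_x$, say $m_x\cO_{\Yhat}=\cO(-E)$. In cases (I) and (II) it also principalizes the images in $\cO_{Y,x}$ of the ideals $\{w\ge w_i\}$ and $\{w\ge w(f)\}$.
\end{itemize}
Let $B_0$ be the reduced exceptional divisor and $B=B_0+\widehat D$. By Grothendieck's theorem $Y$ is factorial, so there is an effective exceptional divisor $P$ with $-P$ ample over $Y$.

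Put
$$\TT=\HH^1\bigl(W,[T_W\to\cO_D(D)]\bigr),$$
and let $\cT$ be the corresponding first direct image sheaf under $W\hookrightarrow Y$. By Section \ref{sec: local}, and because $D$ is Cohen--Macaulay, there are exact sequences
\begin{equation}\label{eq: T}
H^0(\cO_D(D))\to\TT\to\TT^1_Y,\qquad T^0_Y\to\cO_D(D)\to\cT\to T^1_Y.
\end{equation}
In particular $\cT=T^1_D$ on the smooth locus of $Y$. Since $H^1(\cO_Y)=0$, the first sequence shows that the Kodaira--Spencer map from the tangent space of $\cP$ to $\TT$ is surjective.

Our point is very general, so $(\Yhat,B)$ spreads out to a simultaneous log resolution after a smooth base change of $\cS$. The classes tangent to $\cS$ therefore come from deformations of $(\Yhat,B)$. Thus
\begin{equation}\label{eq: codim}
\TT^{\rm es}:=\operatorname{im}\bigl(H^1(T_{\Yhat}(-\log B))\to\TT\bigr)\quad\text{has codimension at most one in }\TT.
\end{equation}

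\subsection{A filtration on first-order deformations}
For rational $0\le c<1$ and $\theta\ge0$, put $\Gamma=c\pi^*D+\theta E$ and
$$\cF_{c,\theta}=T_{\Yhat}(-\log B)\bigl(K_{\Yhat/Y}-\lfloor\Gamma\rfloor\bigr)=\Omega^3_{\Yhat}(\log B)(-B)\otimes\cO\bigl(\pi^*A-\lfloor\Gamma\rfloor\bigr).$$
For $c>0$, put
$$\cF^-_{c,\theta}=\cF_{c-\eps,\theta},\qquad\cQ_{c,\theta}=\cF^-_{c,\theta}/\cF_{c,\theta},\qquad\cG_{c,\theta}=R^1\pi_*\cQ_{c,\theta}.$$
We omit $\theta$ when it is zero.

Order the components $F$ of $\pi^*D$, once and for all, so that the ratio $\rho(F)=\mult_FP/\mult_F\pi^*D$ is nonincreasing. Let $F_1,\dots,F_r$ be, in this order, those whose coefficient in $\Gamma$ is an integer. The sheaves
$$\cF^j=\cF^-_{c,\theta}(-F_1-\dots-F_j)$$
form a chain from $\cF^0=\cF^-_{c,\theta}$ to $\cF^r=\cF_{c,\theta}$, with quotients $\cQ^j=\cF^{j-1}|_{F_j}$.

The sheaf $\cG_{c,\theta}$ is a module over the reduced scheme $Z=\bigcup\pi(F_j)$. The divisor $\widehat D$ has coefficient $c$ in $\Gamma$, and the divisors dominating double surfaces of $D$ have coefficient $2c$. Hence $Z\subset Y\setminus W$ if $c<1/2$ or if $D$ is normal.

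\begin{lemma}\label{lem: van}
With this notation, the following hold.
\begin{enumerate}
\item Let $\cF$ be $\cF_{c,\theta}$ or one of the $\cF^j$. Then $R^i\pi_*\cF=0$ for $i\ge2$. If $\theta/(1-c)$ is zero or sufficiently small, also $H^i(\cF)=0$ for $i\ge2$.
\item If $\pi(F_j)$ is a point, then $H^2(\cQ^j)=0$. If $\pi(F_j)$ is a curve $C$, then $H^2(\cQ^j\otimes\cN)=0$ for every line bundle $\cN$ on the normalization of $C$ such that
\begin{equation}\label{eq: pos}
(1-c)A\cdot C-\theta\mult_xC+\deg_C\cN>0.
\end{equation}
\item Suppose $\dim Z\le1$. If a line bundle $\cN$ on $Z$ satisfies \eqref{eq: pos} for every curve $C\subset\Supp\cG_{c,\theta}$, then $H^1(\cG_{c,\theta}\otimes\cN)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\cF=\Omega^3(\log B)(-B)\otimes L$. For $\cF_{c,\theta}$ put $\Gamma'=\Gamma+\eps P$. For $\cF^j$ with $j\ge1$ put $\Gamma'=\Gamma+\eps(P-\rho(F_j)\pi^*D)$. By the choice of the order, $L-(\pi^*A-\Gamma')$ is supported on $B$ with coefficients in $[0,1]$. In the second case its coefficient along $F_j$ is $0$. The class $\pi^*A-\Gamma'$ is ample over $Y$, and it is ample if $\theta/(1-c)$ is small. So Theorem \ref{thm: AN} gives (1).

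Let $F=F_j$ and $B_F=(B-F)|_F$, and let $L$ belong to $\cF^j$. The residue sequence makes $\cQ^j$ an extension of the two sheaves $\Omega^p_F(\log B_F)(-B_F)\otimes L|_F$ with $p=2,3$. If $\pi(F)$ is a point, $(\pi^*A-\Gamma')|_F$ is ample. If $\pi(F)=C$, then $E|_F$ is pulled back from a divisor of degree $\mult_xC$ on the normalization of $C$. Thus $(\pi^*A-\Gamma')|_F+\cN$ is the sum of $-\eps P|_F$ and the pullback of a class whose degree is at least the left side of \eqref{eq: pos}. It is therefore ample, and Theorem \ref{thm: AN} on the threefold $F$ gives (2).

For (3), add to $\cN$ many general points of those curves of $Z$ that are not in $\Supp\cG_{c,\theta}$. This does not change $\cG_{c,\theta}\otimes\cN$. Now (2) gives $H^2(\cQ_{c,\theta}\otimes\cN)=0$. This group contains $H^1(\cG_{c,\theta}\otimes\cN)$ by the Leray spectral sequence.
\end{proof}

By (1), $\cG_{c,\theta}$ is the cokernel of $R^1\pi_*\cF_{c,\theta}\to R^1\pi_*\cF^-_{c,\theta}$. If $\dim Z\le1$, then (1) and the Leray spectral sequence give surjections
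\begin{equation}\label{eq: lift}
H^1(\cF^-_c)\twoheadrightarrow H^1(\cQ_c)\twoheadrightarrow H^0(\cG_c).
\end{equation}

Over $W$, each sheaf $\cF$ as in (1) equals $\pi^*T_W(-\log D)$, possibly twisted once by exceptional divisors. So $\mathbf R\pi_*\cF|_W=T_W(-\log D)$, and restriction to $W$ gives compatible maps
$$H^1(\cF)\to\TT,\qquad R^1\pi_*\cF\to\cT.$$
We say that $\varphi$ \emph{vanishes on} $\cF$ if the composition $(R^1\pi_*\cF)_x\to\cT_x\to T^1_{Y,x}\to\CC$ is zero. We also put
$$\cK_c=\coker(R^1\pi_*\cF_c\to\cT),\qquad\kappa_c:\TT\to H^0(\cK_c).$$
By Lemma \ref{lem: lc} and Theorem \ref{thm: MP},
\begin{equation}\label{eq: inj}
\cG_c\to\cK_c\text{ is injective at the generic point of every curve.}
\end{equation}

\begin{lemma}\label{lem: start}
The map $\varphi$ does not vanish on $\cF_0$. The support of $\cK_0$ is the locus where $(Y,D)$ is not plt.
\end{lemma}

\begin{proof}
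Consider the exact sequence
$$0\to\cF_0\to\Omega^3_{\Yhat}(\log B_0)(-B_0)\otimes\pi^*A\to\omega_{\widehat D}\otimes\pi^*A\to0.$$
Since $\dim\pi(B_0)\le2$, the derived direct image of the middle term is $\underline\Omega^3_Y\otimes A$ (see \cite[Section 2.1]{Ten}). By \eqref{eq: 1rat} and Grauert--Riemenschneider vanishing we get an exact sequence
$$T^0_Y\to\pi_*\omega_{\widehat D}\otimes A\to R^1\pi_*\cF_0\to T^1_Y\to0.$$
This proves the first claim. Comparing with \eqref{eq: T} gives $\cK_0\cong(\omega_D/\pi_*\omega_{\widehat D})\otimes A$. This sheaf is zero exactly where $D$ is normal with canonical singularities, and inversion of adjunction finishes the proof.
\end{proof}

\begin{lemma}\label{lem: weight}
Let $w$ be $(1,1,1,1,1)$ or the weights chosen in case \textup{(I)} or \textup{(II)}. If $c\,w(s)+\theta\ge\beta(w)$, then $\varphi$ vanishes on $\cF_{c,\theta}$.
\end{lemma}

\begin{proof}
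We work over a Stein neighborhood of $x$, with coordinates $x_1,\dots,x_5$. Let $\mathfrak a_i=\{w\ge w_i\}$ and $\mathfrak c=\{w\ge w(f)\}$. Consider the line bundles
$$\cM_i=\mathfrak a_i\cdot\cO(K_{\Yhat/Y}-\lfloor\Gamma\rfloor),\qquad\cM=\mathfrak c\cdot\cO(K_{\Yhat/Y}-\lfloor\Gamma\rfloor).$$
Logarithmic vector fields preserve $\mathfrak a_i\cO_{\Yhat}$, and $(\partial_if)\mathfrak a_i\subset\mathfrak c$. So $v\mapsto(v(x_i))_i$ defines a morphism of complexes
$$\cF_{c,\theta}\longrightarrow\Bigl[\bigoplus\cM_i\xrightarrow{(\partial_if)}\cM\Bigr].$$
Over $W$ its direct image is the map $T_W(-\log D)\to T_W\simeq[\cO_W^5\to\cO_W]$.

By local vanishing for multiplier ideals, $\cM_i$ and $\cM$ have no higher direct images. Hence each class in the image of $(R^1\pi_*\cF_{c,\theta})_x\to T^1_{Y,x}=\cO_{Y,x}/(\partial_if)$ is represented by an element of the multiplier ideal $\pi_*\cM=\mathcal J(Y,s^c\,m_x^\theta\,\mathfrak c)$.

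It remains to see that this ideal lies in $m_x$. If not, inversion of adjunction shows that $(\CC^5,f\,s^c\,m_x^\theta\,\mathfrak c)$ is plt. But the valuation $w$ has log discrepancy at most $\beta(w)-c\,w(s)-\theta\le0$ for this pair.
\end{proof}

\begin{lemma}\label{lem: point}
Let $\cF''\subset\cF'$ be two sheaves as in Lemma \ref{lem: van}\textup{(1)} which agree over a punctured neighborhood of $x$. Suppose that $H^2(\cF'')=0$ and that $\varphi$ vanishes on $\cF''$. Then $\varphi$ vanishes on $\cF'$.
\end{lemma}

\begin{proof}
On $(R^1\pi_*\cF')_x$, the map $\varphi$ factors through $(R^1\pi_*(\cF'/\cF''))_x$. This is a direct summand of $H^1(\cF'/\cF'')$, and $H^1(\cF')$ surjects onto the latter. Now apply \eqref{eq: zero}.
\end{proof}

\subsection{Jumps along curves}
We now use \eqref{eq: codim}. It will be played against the following way of producing sections.

Suppose that $D$ is normal and that $c>0$ is the smallest number with $\cK_c\ne0$. Then $\cK_c$ is a quotient of $\cG_c$, and the kernel has finite length by \eqref{eq: inj}. So $\kappa_c$ is surjective by \eqref{eq: lift}. The map $\cO_D(D)\to\cK_c$ defines a section $e$ of $\cK_c\otimes A^{-1}$, which generates this sheaf on the smooth locus of $Y$.

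Let $R$ be the divisor on $Z$ consisting of $A\cdot C$ general points on each curve $C\subset Z$. The line bundle $\cN_0=A^{-1}(R)$ has degree zero on each such curve. By Riemann--Roch and Lemma \ref{lem: van}(3),
\begin{equation}\label{eq: count}
h^0(\cK_c)=\chi(\cK_c)=\chi(\cK_c\otimes\cN_0)=h^0(\cK_c\otimes\cN_0)\ge1.
\end{equation}
The last inequality is clear if $\cK_c$ has finite length. Otherwise $e$ gives a nonzero section.

\begin{lemma}\label{lem: first}
Let $0<c<1$. Suppose that some $\alpha\in H^1(\cF^-_c)$ has nonzero image in $\cK_c$ at the generic point of a curve. Then $D$ is normal, $c$ is the smallest number with $\cK_c\ne0$, and $h^0(\cK_c)=1$.
\end{lemma}

\begin{proof}
We have $T_{\Yhat}(-\log B)\subset\cF_0$, because $Y$ is canonical. Over the log canonical locus of $(Y,D)$ we also have $T_{\Yhat}(-\log B)\subset\cF_{c'}$ for all $c'<1$. By Lemma \ref{lem: lc}, the image of $\alpha$ in $\TT$ is therefore not in $\TT^{\rm es}$. So $\TT=\TT^{\rm es}+\CC\alpha$ by \eqref{eq: codim}.

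It follows that $\kappa_0=0$. By Lemma \ref{lem: start}, all sections of $A$ vanish on the non-plt locus of $(Y,D)$. If this locus were nonempty, it would contain a minimal log canonical center of $(Y,tD)$ of dimension at most $2$, where $t$ is the log canonical threshold. This contradicts Theorem \ref{thm: Kaw}(3). So $(Y,D)$ is plt, $D$ is normal, and $\cK_0=0$.

Now $\kappa_{c'}$ kills $\TT^{\rm es}$ for all $c'<1$, and it kills $\alpha$ for $c'<c$. Thus $\kappa_{c'}=0$ for $c'<c$, and $\kappa_c$ has rank one. For the smallest $c'$ with $\cK_{c'}\ne0$, the map $\kappa_{c'}$ is surjective, and it is nonzero by \eqref{eq: count}. Hence $c'=c$ and $h^0(\cK_c)=1$.
\end{proof}

\begin{lemma}\label{lem: degree}
If $0<c<1/2$, every curve $C\subset\Supp\cG_c$ has degree one.
\end{lemma}

\begin{proof}
Suppose $A\cdot C\ge2$, so that $(1-c)A\cdot C>1$. For a general point $p\in C$, Lemma \ref{lem: van}(3) gives $H^1(\cG_c(-p))=0$. So $\cG_c$ has a section which is nonzero at the generic point of $C$. By \eqref{eq: lift} and \eqref{eq: inj}, Lemma \ref{lem: first} applies.

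Now take $p$ to be a point of $R$ on $C$. Then $R-p$ is effective, so $e$ gives a nonzero section of $\cK_c\otimes\cN_0(-p)$. This sheaf has no $H^1$, again by Lemma \ref{lem: van}(3). Hence
$$h^0(\cK_c)=\chi(\cK_c\otimes\cN_0(-p))+1\ge2,$$
which contradicts Lemma \ref{lem: first}.
\end{proof}

\section{Smoothing Fano fourfolds}

We prove Proposition \ref{prop: key} by going through the cases of Lemma \ref{lem: types}. In each case we either find the required curve or reach a contradiction.

\subsection{Cases (I) and (II)}
In case (II), $\varphi$ vanishes on $\cF_{3/4}$ by Lemma \ref{lem: weight}. This sheaf agrees with $\cF_0$ over a punctured neighborhood of $x$. Lemmas \ref{lem: point} and \ref{lem: start} now contradict each other.

In case (I), let $c$ be the smallest number such that $\varphi$ vanishes on $\cF_c$. By Lemmas \ref{lem: start} and \ref{lem: weight}, $0<c\le1/2$. Moreover, $\varphi$ vanishes on $\cF_{1/2-\eps,2\eps}$ by Lemma \ref{lem: weight}, and hence on $\cF_{1/2-\eps}$ by Lemma \ref{lem: point}. So $c<1/2$, and $\varphi$ descends to a nonzero map $(\cG_c)_x\to\CC$.

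The curves in $\Supp\cG_c$ lie in $\Sing(D)$, and they have degree one by Lemma \ref{lem: degree}. If one of them is singular at $x$, we are done. Otherwise choose $\theta$ with
$$1-2c<\theta<1-c.$$
The natural map $\cG_{c,\theta}\to\cG_c$ is an isomorphism away from $x$, and $H^1(\cG_{c,\theta})=0$ by Lemma \ref{lem: van}(3). So $H^0(\cG_c)$ surjects onto the cokernel of this map. By Lemma \ref{lem: weight}, $\varphi$ vanishes on $\cF^-_{c,\theta}$, so it factors through that cokernel. Hence $\varphi$ is nonzero on $H^0(\cG_c)$. In view of \eqref{eq: lift}, this contradicts \eqref{eq: zero}.

\subsection{Case (III)}
Let $C$ be the curve in $\Sing(D)$ whose germ at $x$ is the $\tau$-axis. Let $\widetilde C$ be its normalization, of genus $g$. Near $x$, $D$ is the product of $C$ and the node $q(y)=0$.

The deformation $(f+\epsilon a,\,s+\epsilon b)$ of the pair induces the deformation $q(y)+\epsilon(a+\tau b)$ of $D$. Using \eqref{eq: T}, it follows that $(a,b)\mapsto(a+\tau b)|_C$ identifies $\cT$ with $\cO_C$ near $x$. Under this identification $\varphi$ is evaluation at $x$, and the image of $\cO_D(D)$ is $\tau\cO_C$.

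\medskip
\noindent\emph{Step 1: a line bundle on $\widetilde C$.}
Exactly one component $F$ of $B$ has image $C$, and its multiplicity in $\pi^*D$ is $2$. So $F=F_j$ for some $j$ in the chain belonging to $c=1/2$, $\theta=0$. By Theorem \ref{thm: MP}, $R^1\pi_*\cQ^j$ has rank one on $C$. Modulo torsion it is a line bundle $M$ on $\widetilde C$. As in \eqref{eq: lift}, the sections of $M$ lift to $H^1(\cF^{j-1})$.

The sheaves $\cF^{j-1}$ and $\cF_0$ agree over a punctured neighborhood of $x$. By Lemmas \ref{lem: start} and \ref{lem: point}, $\varphi$ does not vanish on $\cF^{j-1}$. So $R^1\pi_*\cF^{j-1}\to\cT$ is surjective near $x$. The map $R^1\pi_*\cF^j\to\cT$ is zero at the generic point of $C$ by Theorem \ref{thm: MP}, hence zero near $x$. Therefore $M\cong\cT$ near $x$.

By \eqref{eq: zero}, all sections of $M$ vanish at $x$, so $H^1(M(-x))\ne0$. By Lemma \ref{lem: van}(2), $H^1(M\otimes\cN)=0$ whenever $\deg\cN\ge0$, so $\deg M\ge2g-1$. Together these give
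$$M\cong\omega_{\widetilde C}(x).$$

\medskip
\noindent\emph{Step 2: $C$ has degree one.}
Carry out the same construction with $\theta=3/4$. The sheaf in the new chain that precedes $F$ is contained in $\cF^{j-1}$, and agrees with it away from $\pi^{-1}(x)$. We obtain a line bundle $M'\subset M$. By Lemma \ref{lem: weight} with all weights equal to $1$, $\varphi$ vanishes on $\cF^-_{1/2,3/4}$. So $M'\subset M(-x)$. If $A\cdot C\ge2$, Lemma \ref{lem: van}(2) gives $H^1(M')=0$. Then $H^1(M(-x))=0$, a contradiction.

\medskip
\noindent\emph{Step 3: $C$ is rational.}
Suppose $g\ge1$. Then $M$ has a nonzero section, so Lemma \ref{lem: first} applies with $c=1/2$. In particular $D$ is normal and $\cK=\cK_{1/2}$ has $h^0(\cK)=1$. Near $x$ we have $Z=C$ and $\cK=\cT$.

Put $\cN=\cN_0(-x)$. If $p$ is the point of $R$ on $C$, then
$$H^2(\cQ^j\otimes\cN)=H^1(M\otimes\cN)=H^1(\omega_{\widetilde C}\otimes A^{-1}(p))=0,$$
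because $p$ is general and $g\ge1$. The other $\cQ^i\otimes\cN$ have no $H^2$ by Lemma \ref{lem: van}(2). Hence $H^1(\cK\otimes\cN)=0$. The section $e$ vanishes at $x$, so it gives a nonzero section of $\cK\otimes\cN$. Then $h^0(\cK)=\chi(\cK\otimes\cN)+1\ge2$, a contradiction.

\medskip
\noindent\emph{Step 4: $C$ is singular.}
Suppose instead that $C\cong\PP^1$. We contradict \eqref{eq: zero} by computing a period.

Take $m\gg0$. Since $A\cdot C=1$, the sections of $mA$ whose restriction to $C$ vanishes to order $m$ at $x$ have no base point other than $x$. Let $\gamma$ be a general such section, with divisor $G$. Let $h\in H^0((m+1)A)$ be a section whose restriction to $C$ has order exactly $m-1$ at $x$. Put
$$\Delta=\tfrac12D+\tfrac1{2m}G\sim_\QQ A.$$
The multivalued section $\sigma=s^{1/2}\gamma^{1/2m}$ of $A$ spans a local system $\LL$ of finite order on $Y\setminus(D\cup G)$.

Blow up $x$, and then the point over $x$ of the strict transform of $C$, for a total of $m$ blow-ups. Near the strict transform of $C$ we obtain coordinates $(\tau,z_1,z_2,z_3)$ with
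$$y=\tau^mz,\qquad s=\tau^{2m-1}q(z).$$
Up to units at the origin, $\gamma=\tau^m$ and $h=\tau^{m-1}$, and a generator of $\omega_Y$ is $\tau^{3m}\frac{d\tau}\tau\wedge dz$.

Now blow up the strict transform $\{z=0\}$ of $C$, with exceptional divisor $F'$. Let $E'=\{\tau=0\}$ and $S=E'\cap F'\cong\PP^2$. Near $S$ the total transform of $\Delta$ has snc support. Its only other component there is the strict transform $D'$ of $D$, which meets $S$ in the conic $Q=\{q=0\}$. By further blow-ups away from $S$, we complete this to a proper log resolution $\pi':Y'\to Y$ of $(Y,\Delta)$ that agrees with $\pi$ over $Y\setminus\{x\}$. Let $B'$ be its reduced boundary. The Deligne extension of $\LL$ is
$$\cL=\cO(\pi'^*A-\lceil\pi'^*\Delta\rceil).$$

The coefficients of $E'$ and $F'$ in $\pi'^*\Delta$ are the integers $m$ and $1$. So there is a double residue map
$$H^4(Y'\setminus B',\LL)\longrightarrow H^2(S\setminus Q,\LL_S)(-2),$$
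where $\LL_S$ has monodromy $-1$ around $Q$. The associated double cover of $S\setminus Q$ is the affine quadric $q=1$. Hence $H^2(S\setminus Q,\LL_S)$ is one-dimensional, of type $(1,1)$, and dual to the real sphere $S^2$.

The rational function $h/(s\gamma)$, viewed as a section of $\omega_Y\otimes A$, is an $\LL$-valued holomorphic $4$-form on $Y'\setminus B'$. In the flat frame $\sigma$ it equals
$$u\,\frac{d\tau}\tau\wedge\frac{dz}{q(z)^{3/2}}$$
for a unit $u$. The double tube over the sphere is the cycle $\{|\tau|=r,\ z\in re^{i\psi}S^2\}$. Letting $r\to0$, we see that the integral over this cycle is $\pm(2\pi i)^2\,4\pi\,u(0)\ne0$. So the residue map is nonzero. By strictness, there is a class
$$\alpha\in H^1(Y',\Omega^3_{Y'}(\log B')\otimes\cL)$$
whose residue on $S$ is nonzero.

Over $W$ the sheaf $\Omega^3_{Y'}(\log B')\otimes\cL$ has derived direct image $T_W(-\log(D+G))$. So $\alpha$ defines an element of $\TT$, and we compute $\varphi(\alpha)$. Near $S$,
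$$\Omega^3_{Y'}(\log B')\otimes\cL=\tau^{-2m}\,T_{Y'}(-\log(E'+F'+D'))(2F').$$
Take the first direct image to the $(\tau,z)$-chart. The summand generated by $\tau\partial_\tau$ contributes nothing, because $\cO(2F')$ has no higher direct images. By Theorem \ref{thm: MP}, the direct image is therefore a free $\CC\{\tau\}$-module, generated by $\tau^{-2m}$ times the class of the deformation $q(z)+\epsilon$. For $\tau\ne0$ this generator is the class of $q(y)+\epsilon$.

Write $\alpha$ as $a(\tau)$ times this generator. Then the image of $\alpha$ in $\cT_x=\cO_{C,x}$ is $a(\tau)$, so $\varphi(\alpha)=a(0)$. If $a(0)=0$, then $\alpha$ is divisible by $\tau$ near $S$, and its residue on $S$ vanishes. Hence $\varphi(\alpha)\ne0$, which contradicts \eqref{eq: zero}.

Thus $C$ is a singular curve of degree one through $x$, as required.

\subsection{Case (IV)}
Here $D$ has a node at $x$. Its link $L$ has $H^3(L)=\QQ(-2)$. Taking the residue along $\widehat D$ and restricting to $L$ gives a morphism of mixed Hodge structures
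\begin{equation}\label{eq: res}
H^4(\Yhat\setminus B)\longrightarrow H^3(L)(-1).
\end{equation}

We claim that it is nonzero. Let $k$ be the order of $p(z)$, and let $s_0\in H^0(A)$ be nonzero at $x$. Then $s_0^k/s^{k+1}$ is a holomorphic $4$-form on $\Yhat\setminus B$. Near $x$ it equals $u\,z^{-k-1}dz\wedge\omega_z$, where $u$ is a unit and $\omega_z=dy/dq$ on the fiber $\{q(y)=p(z)\}$. The tube over a generator of $H_3(L)$ is a union over $|z|=r$ of cycles in these fibers, each homologous to the vanishing sphere. By homogeneity, the integral of $u\,\omega_z$ over the vanishing sphere is $p(z)$ times a unit. So the integral of our form over the tube is nonzero, which proves the claim.

By strictness of \eqref{eq: res}, there is a class $\alpha\in H^1(\Omega^3_{\Yhat}(\log B))$ whose residue has nonzero image in $\Gr^2_FH^3(L)$. In particular this residue is nonzero in $(R^1\pi_*\Omega^2_{\widehat D}(\log B_0|_{\widehat D}))_x$. Restriction to the punctured neighborhood embeds the latter group in $T^1_{D,x}$; see \cite[Section 2]{FL} or \cite[Section 2.3]{Ten}.

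Over $W$, the form $1/s$ identifies $\Omega^3(\log D)$ with $T(-\log D)$. Along the smooth part of $D$ it identifies the residue with restriction of vector fields. So $\alpha$ defines a first-order deformation of $(Y,D)$ which deforms the node of $D$ nontrivially. Write it near $x$ as $(f+\epsilon a,\,z+\epsilon b)$. Since $k\ge2$, the induced deformation of $D$ is $q(y)+\epsilon a$. Hence $a(x)\ne0$, which contradicts \eqref{eq: zero}.

This completes the proof of Proposition \ref{prop: key}.

\subsection{Proof of Theorem \ref{thm: main}}
Apply Section \ref{sec: choice} to the given fourfold $Y_0$. Let $\Sigma$ be any component of the relative singular locus that dominates $T$.

The conclusion of Proposition \ref{prop: key} is a closed condition on the projectivization of $\cP$. Indeed, the relative Chow variety of $1$-cycles of degree one is proper over $T$, and every such cycle is reduced and irreducible. The multiplicity of a cycle at a point is upper semicontinuous. Passing through $x$ and lying in $\Sing\{s=0\}$ are also closed conditions.

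So the conclusion holds at every point of $\cS$ with $s\ne0$. Every fiber of $\cS\to\Sigma$ is a cone of codimension at most one, so it meets every pencil. Therefore every point of $\Sigma$ is a special point of its fiber.

For general $t\in T$, the singular points of $Y_t$ are $1$-rational hypersurface singularities, and they all lie on components $\Sigma$ that dominate $T$. This proves (1). A singular point of $Y_0$ that is not special lies on none of these components, so the general nearby fiber is smooth near it. This proves (2). \qed

\begin{remark}\label{rem: left}
The proof shows what a nonsmoothable singular Fano fourfold would look like. For each singular point $x$ of a very general deformation $Y$ there are a divisor $D\in|-K_Y|$ and a curve $C\subset\Sing(D)$ of degree one through $x$, of one of two kinds.
\begin{enumerate}
\item $C$ is singular at $x$, and the transversal singularity of $D$ along $C$ is not a node.
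\item $x$ is a node of $Y$, the transversal singularity of $D$ along $C$ is a node, and $C$ is a rational curve which is smooth at $x$ but singular elsewhere.
\end{enumerate}
We have not been able to exclude either configuration.
\end{remark}

\begin{thebibliography}{AMPW}

\bibitem[AMPW]{AMPW} D. Arapura, K. Matsuki, D. Patel, J. W{\l}odarczyk, \emph{A Kawamata--Viehweg type formulation of the logarithmic Akizuki--Nakano vanishing theorem}, arXiv:1806.01137.

\bibitem[Che]{Che} B. Chen, \emph{Vanishing for Hodge ideals of $\QQ$-divisors}, arXiv:2004.05536.

\bibitem[CDM]{CDM} Q. Chen, B. Dirks, M. Musta\c t\u a, \emph{The minimal exponent and $k$-rationality for local complete intersections}, J. \'Ec. polytech. Math. 11 (2024).

\bibitem[EL]{EL} L. Ein, R. Lazarsfeld, \emph{Global generation of pluricanonical and adjoint linear series on smooth projective threefolds}, J. Amer. Math. Soc. 6 (1993).

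\bibitem[Flo]{Flo} E. Floris, \emph{Fundamental divisors on Fano varieties of index $n-3$}, Geom. Dedicata 162 (2013); arXiv:1009.0812.

\bibitem[Fri]{Fri} R. Friedman, \emph{Simultaneous resolution of threefold double points}, Math. Ann. 274 (1986).

\bibitem[FL]{FL} R. Friedman, R. Laza, \emph{Deformations of singular Fano and Calabi--Yau varieties}, arXiv:2203.04823.

\bibitem[Fuj]{Fuj} O. Fujino, \emph{Fundamental theorems for the log minimal model program}, Publ. Res. Inst. Math. Sci. 47 (2011).

\bibitem[HS]{HS} A. H\"oring, S. A. Secci, \emph{Fano fourfolds with large anticanonical base locus}, arXiv:2309.17029.

\bibitem[Ima]{Ima} Y. Imagi, \emph{Deformations of compact Calabi--Yau and Fano varieties with isolated singularities}, arXiv:2609.00758.

\bibitem[Kaw]{Kaw} Y. Kawamata, \emph{On effective non-vanishing and base-point-freeness}, Asian J. Math. 4 (2000).

\bibitem[MP]{MP} M. Musta\c t\u a, M. Popa, \emph{Hodge ideals for $\QQ$-divisors: birational approach}, J. \'Ec. polytech. Math. 6 (2019); arXiv:1807.01932.

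\bibitem[Nam]{Nam} Y. Namikawa, \emph{Smoothing Fano $3$-folds}, J. Algebraic Geom. 6 (1997).

\bibitem[NS]{NS} Y. Namikawa, J. H. M. Steenbrink, \emph{Global smoothing of Calabi--Yau threefolds}, Invent. Math. 122 (1995).

\bibitem[RT]{RT} S. Rollenske, R. Thomas, \emph{Smoothing nodal Calabi--Yau $n$-folds}, J. Topol. 2 (2009).

\bibitem[San]{San} T. Sano, \emph{Deforming elephants of $\QQ$-Fano $3$-folds}, J. Lond. Math. Soc. 95 (2017).

\bibitem[Ten]{Ten} A. Tenie, \emph{Global smoothing of singular Fano and Calabi--Yau varieties}, arXiv:2602.07615.

\bibitem[Tim]{Tim} K. Timmerscheidt, \emph{Mixed Hodge theory for unitary local systems}, J. Reine Angew. Math. 379 (1987).

\end{thebibliography}

\end{document}
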